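\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\am}{^{(a)}_m}
\newcommand{\bk}{^{(b)}_k}
\newcommand{\tQ}{\widetilde{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A converse of the Kirillov--Reshetikhin conjecture]
{Polynomial canonical solutions of $Q$-systems and
a converse of the Kirillov--Reshetikhin conjecture}
\author{Claude}
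\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Nakanishi and Tsuboi attached a canonical power series solution
to every $Q$-system of KR type. By the Kirillov--Reshetikhin conjecture,
now a theorem, this solution consists of characters when the system
comes from a quantum affine algebra. We prove the converse. Among the
irreducible $Q$-systems of KR type with nonnegative integer exponents,
those of the quantum affine algebras are the only ones whose canonical
solutions are polynomials. No root system, symmetry, or positivity of
the solution is assumed. We also settle the reducible case, and we show
that the condition on the exponents cannot be dropped. More generally,
we find all the systems with such exponents whose canonical solutions are
invariant under the Weyl group of a Kac--Moody algebra, symmetrizable
or not.
\end{abstract}

\maketitle

\section{Introduction}

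Kirillov and Reshetikhin \cite{KR} predicted that the characters of
certain modules of the Yangians, now called the KR modules, obey a
system of polynomial equations and are given by a sum of products of
binomial coefficients. Kuniba, Nakanishi and Tsuboi \cite{KNT} found that
the link between the equations and the sum is present in a much larger
class of systems. We begin by recalling this class.

Let $I=\{1,\dots,n\}$, $H=I\times\bZ_{\ge1}$ and $y=(y_a)_{a\in I}$.
Consider the equations
\begin{equation}\label{eq:Q}
(Q\am)^2=Q^{(a)}_{m-1}Q^{(a)}_{m+1}
+y_a^m\prod_{(b,k)\in H}(Q\bk)^{E_{am,bk}},\qquad (a,m)\in H,
\end{equation}
for power series $Q\am\in\bC[[y]]$ with constant term $1$. Here
$Q^{(a)}_0=1$, and each row of $E$ has finitely many nonzero entries.
The matrix $G$ of \cite{KNT} is $E$ minus twice the identity. Set
\begin{equation}\label{eq:G}
G'_{am,bk}=2\delta_{ab}\min(m,k)-\sum_{j\ge1}E_{am,bj}\min(j,k).
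\end{equation}
The system is of \emph{KR type} if there are an integer matrix
$g=(g_{ab})_{a,b\in I}$ and an order $\prec$ on $H$, isomorphic to that of
the natural numbers, such that
\begin{equation}\label{eq:KR}
G'_{am,bk}=g_{ab}m\qquad\text{whenever }(a,m)\preceq(b,k).
\end{equation}
There is exactly one solution of \eqref{eq:Q} for which
$\lim_{m\to\infty}Q\am$ exists for all $a$. It is called the
\emph{canonical solution}. For finitely supported $\nu=(\nu\am)$, it
satisfies $\prod(Q\am)^{\nu\am}=\cK^\nu/\cK^0$, where
\begin{equation}\label{eq:K}
\begin{gathered}
\cK^\nu=\sum_{N=(N\am)}\ \prod_{(a,m)\in H}
\binom{P\am+N\am}{N\am}y_a^{mN\am},\\
P\am=\sum_k\nu^{(a)}_k\min(k,m)-\sum_{(b,k)}N\bk G'_{bk,am},
\end{gathered}
\end{equation}
and $N$ runs over the finitely supported families of nonnegative integers
\cite[Theorems 4.2, 4.3, Proposition 4.4]{KNT}.

Each affine Dynkin diagram $X_N^{(r)}$ gives a system of KR type with
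\begin{equation}\label{eq:std}
G'_{am,bk}=g_{ab}\min\Bigl(m,\frac{t_a}{t_b}k\Bigr).
\end{equation}
The data are as follows.
\begin{itemize}
\item For $X_n^{(1)}$, $g$ is the transpose of the Cartan matrix $A$ of
$X_n$, and $t_a=1/d_a$, where $(d_aA_{ab})$ is symmetric.
\item For $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$,
$g$ is the transpose of the Cartan matrix of $B_n$, $C_n$, $F_4$, $G_2$,
respectively, and $t_a=1$.
\item For $A_{2n}^{(2)}$, $g$ is the Cartan matrix of $A_n$ with the last
diagonal entry changed to $1$, and $t_a=1$.
\end{itemize}
We say that these systems, with any labeling of $I$, are of
\emph{affine type}. The main statement of \cite{KNT} (Conjecture 5.5
there) is that their canonical solutions are the normalized characters of
the KR modules of $U_q(X_N^{(r)})$. It was proved by Nakajima \cite{N} and
Hernandez \cite{H1,H2}. For affine type, therefore, the infinite series
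$Q\am$ and $\cK^\nu$ terminate and have a Weyl group symmetry.
Neither property is visible in \eqref{eq:Q} or \eqref{eq:K}.

The purpose of this paper is to find the exact range of these two
properties. We call a system of KR type \emph{admissible} if all
$E_{am,bk}$ are nonnegative integers, so that \eqref{eq:Q} is a system of
polynomial equations. There are uncountably many admissible systems even
when $g$ is the Cartan matrix of $A_2$ (Example \ref{ex:A2}). We call $g$
\emph{irreducible} if the directed graph with an arrow $a\to b$ for each
$g_{ab}\ne0$, $a\neq b$, is strongly connected.

\begin{thm}\label{thm:poly}
For an admissible $Q$-system with irreducible $g$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] All members $Q\am$ of the canonical solution are polynomials.
\item[(ii)] $\cK^\nu$ is a polynomial for every finitely supported
$\nu\in(\bZ_{\ge0})^H$.
\item[(iii)] The system is of affine type.
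\end{itemize}
\end{thm}

Thus polynomiality alone determines the root system and all the
exponents, and forces the solution to be the family of the KR characters.
Theorem \ref{thm:red} gives the classification without the
irreducibility. Example \ref{ex:neg} shows that Theorem \ref{thm:poly}
becomes false if negative integer exponents are allowed.

We derive Theorem \ref{thm:poly} from a classification which is not
restricted to finite Weyl groups.

\begin{thm}\label{thm:KM}
Let $A$ be any generalized Cartan matrix, with simple roots $\alpha_a$ and
fundamental weights $\Lambda_a$, and put $y_a=e^{-\alpha_a}$. Let $(Q\am)$
be the canonical solution of an admissible $Q$-system with
$g_{ab}=A_{ba}$. Then all the series $e^{m\Lambda_a}Q\am$ are invariant
under the Weyl group if and only if $G'$ has the form \eqref{eq:std} for
positive rational numbers $t_a$ such that all $g_{ab}t_a/t_b$ are integers.
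\end{thm}

The matrices \eqref{eq:std} appear in \cite[Example 4.6]{KNT} as an
illustration of the condition \eqref{eq:KR}. Theorem \ref{thm:KM} says
that the Weyl group singles them out. It is the case $g_{aa}=2$ of
Theorem \ref{thm:inv}. That theorem also allows $g_{aa}=1$, as for
$A_{2n}^{(2)}$, and then a further family of systems appears, indexed by
partitions.

\begin{rem}
The definition of KR type in \cite{KNT} also requires $\det g\ne0$, which
we do not need. The order there is called a well-order. We understand it
as one in which each element has finitely many predecessors, as in the
proof of \cite[Proposition 4.7]{KNT}.
\end{rem}

\begin{rem}
In Theorem \ref{thm:poly}, the implications from (iii) to (i) and (ii)
are known by \cite{N,H1,H2}; the converse is the new part. Our proofs of
both directions make no use of quantum groups. For general $A$ we do not
claim that the invariant series are characters of modules. Earlier work is
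discussed further in Section \ref{subsec:rel}.
\end{rem}

The method is to study one node $a$ at a time, treating the variables
$y_b$, $b\ne a$, as infinitesimal. The zeros of $Q\am$ then lie near roots
of unity, and the absence of poles there gives linear conditions on $G'$.
Under these conditions the solution has a symmetry which is a nonlinear
deformation of a simple reflection (Section \ref{sec:local}). In
Section \ref{sec:inv} we solve the conditions when the deformation is
trivial. In Section \ref{sec:poly} we show that it must be trivial if the
solution is polynomial and $g$ is irreducible.

\section{Admissible $Q$-systems}

From now on the system \eqref{eq:Q} is admissible, except in
Example \ref{ex:neg}, and $Q=(Q\am)$ is its canonical solution.

\subsection{Exponents and partitions}

Let $\lambda_{ab}(m)$ be the partition having $E_{am,bj}$ parts equal to
$j$, and let $\lambda_{ab}(0)$ be empty. For $m,k\ge0$, set
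\[
\varphi_{ab}(m,k)=\sum_{j\in\lambda_{ab}(m)}\min(j,k),
\qquad p_{ab}=2\delta_{ab}-g_{ab},
\]
where parts are counted with multiplicity. Taking $k$ large in
\eqref{eq:KR}, we see that $\lambda_{ab}(m)$ has size $p_{ab}m$. In
particular $p_{ab}\ge0$. As a function of $k$, $\varphi_{ab}(m,k)$ is
integer-valued, concave and nondecreasing, and it vanishes at $0$. It is
at most $p_{ab}m$, with equality exactly when all parts of
$\lambda_{ab}(m)$ are at most $k$. We have
\begin{equation}\label{eq:second}
E_{am,bk}=2\varphi_{ab}(m,k)-\varphi_{ab}(m,k-1)-\varphi_{ab}(m,k+1).
\end{equation}
Let $\mu_{ab}(m)$ be the largest part occurring in any of
$\lambda_{ab}(1),\dots,\lambda_{ab}(m)$, and $0$ if there is none.

\begin{exmp}\label{ex:A2}
Let $g$ be the Cartan matrix of $A_2$. For each $m$, choose arbitrary
partitions $\lambda_{12}(m)$ and $\lambda_{21}(m)$ of $m$. The resulting
system is admissible for the order
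$(1,1)\prec(2,1)\prec(1,2)\prec(2,2)\prec\cdots$.
\end{exmp}

Set
\begin{equation}\label{eq:v}
v\am=1-\frac{Q^{(a)}_{m-1}Q^{(a)}_{m+1}}{(Q\am)^2}
=y_a^m(Q\am)^{-2}\prod_{(b,k)}(Q\bk)^{E_{am,bk}}.
\end{equation}
Since $Q^{(a)}_{m+1}/Q\am\to1$, we have
$Q^{(a)}_{m+1}/Q\am=\prod_{k>m}(1-v^{(a)}_k)^{-1}$. Hence
\begin{equation}\label{eq:can}
Q\am=\prod_{k\ge1}(1-v^{(a)}_k)^{-\min(m,k)},\qquad
v\am=y_a^m\prod_{(b,k)}(1-v\bk)^{G'_{am,bk}}.
\end{equation}
The second equation determines the series $v\am$ degree by degree.
Note that $Q\am\equiv1$ modulo $y_a$. Therefore, for $J\subset I$, setting
$y_b=0$ for $b\notin J$ gives the canonical solution of the admissible
system obtained by restricting $E$ to $J\times\bZ_{\ge1}$. We call it the
\emph{subsystem} on $J$.

\subsection{Finiteness and invariance}

If $g_{aa}\in\{1,2\}$, we set $\ep_a=2/g_{aa}$ and define the substitution
\[
s_a\colon y_b\longmapsto y_b\,y_a^{-\ep_ag_{ba}}\qquad(b\in I).
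\]
In particular $s_a(y_a)=y_a^{-1}$.

\begin{defn}
We say that $Q$ is \emph{finite at $a$} if every $Q\bk$, regarded as a
series in $(y_c)_{c\ne a}$, has polynomials in $y_a$ as its coefficients.
We say that $Q$ is \emph{invariant at $a$} if $g_{aa}\in\{1,2\}$ and
\[
y_a^{\ep_ak\delta_{ab}}\,s_a(Q\bk)=Q\bk\qquad\text{for all }(b,k)\in H,
\]
as formal sums of Laurent monomials. We call $Q$ \emph{invariant} if it is
invariant at every $a$.
\end{defn}

Invariance at $a$ implies finiteness at $a$, because it turns the lower
bound on the exponents of $y_a$ into an upper bound in each coefficient.
Suppose that
\begin{equation}\label{eq:A}
A_{ab}=\ep_bg_{ba}
\end{equation}
is a generalized Cartan matrix, and put $y_a=e^{-\alpha_a/\ep_a}$. Then $Q$
is invariant if and only if all $e^{m\Lambda_a}Q\am$ are invariant under
the Weyl group $W$ of $A$.

\subsection{The rank one case}

We write $[m]=1+y+\dots+y^{m-1}$.

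\begin{prop}\label{prop:one}
Let $n=1$. The canonical solution consists of polynomials exactly in the
following two cases:
\begin{itemize}
\item[(i)] $g=2$, $E=0$, and $Q_m=[m+1]$;
\item[(ii)] $g=1$, $E_{mk}=\delta_{mk}$, and $Q_m=[m+1][m+2]/[2]$.
\end{itemize}
\end{prop}

\begin{proof}
The two families solve their systems and converge, so they are canonical.
Conversely, suppose that all $Q_m$ are polynomials. The partition
$\lambda(m)$ has size $(2-g)m$, and its parts are at most $m$ by
\eqref{eq:KR} with $k=m$. If $g=2$, we are in case (i).

Suppose that $g\le0$. Since $\min(j,k)\ge(j/m)\min(m,k)$ for $j\le m$, all
$G'_{mk}$ are nonpositive. By \eqref{eq:can}, all $v_m$ have nonnegative
coefficients, and $Q_1$ dominates $(1-y)^{-1}$ coefficientwise. This is a
contradiction.

Let $g=1$. By \eqref{eq:v} and \eqref{eq:can}, $Q_1=1+y+y^2+O(y^3)$. Hence
$X=Q_1/y$ takes every complex value on $\bC^\times$. The Laurent
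polynomials $q_m=Q_m/y^m$ satisfy
\begin{equation}\label{eq:q}
q_m^2-q_{m-1}q_{m+1}=\prod_{j\in\lambda(m)}q_j,\qquad q_0=1,\quad q_1=X.
\end{equation}
We have $\lambda(1)=(1)$, and $\lambda(2)$ is $(2)$ or $(1,1)$. We show by
induction that $\lambda(m)=(m)$ for all $m$ in the first case, and
$\lambda(m)=(1^m)$ in the second. Let $m\ge3$.

In the first case, $q_k$ for $k\le m$ is the polynomial in
$X=1+2\cos2\theta$ given by
\[
q_k=\frac{\sin(k+1)\theta\,\sin(k+2)\theta}{\sin\theta\,\sin2\theta}.
\]
At $\theta=\pi/(m+1)$ we have $q_{m-1}=q_m=0$, and $q_k>0$ for $k\le m-2$.
By \eqref{eq:q}, $\lambda(m)$ is $(m)$ or $(m-1,1)$. At $\theta=\pi/m$ we
have $q_{m-1}=0$ and $q_m=1$, which excludes $(m-1,1)$.

In the second case, $q_k$ for $k\le m$ is the polynomial in
$X=4\cos^2\theta$ given by
$q_k=(2\cos\theta)^k\sin(k+1)\theta/\sin\theta$. These satisfy
$q_k=X(q_{k-1}-q_{k-2})$. At $\theta=\pi/m$, \eqref{eq:q} reads
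$\prod_{j\in\lambda(m)}q_j=X^m$. There $q_m<0$, and $0\le q_j<X^j$ for
$2\le j<m$. Hence $\lambda(m)=(1^m)$.

Finally, if $\lambda(m)=(1^m)$ for all $m$, then $Q_m=1+u+\dots+u^m$ with
$u=y/(1-y)$ is a convergent solution. It is not polynomial, so we are in
case (ii).
\end{proof}

Applying this to the subsystem on $\{a\}$, we find that finiteness at $a$
implies
\begin{equation}\label{eq:diag}
g_{aa}\in\{1,2\},\qquad G'_{am,ak}=g_{aa}\min(m,k).
\end{equation}

\section{The equations at one node}\label{sec:local}

In this section we fix a node $a$ satisfying \eqref{eq:diag}, and write
$\ep=\ep_a$ and $Q_m=Q\am$. The symbol $[m]$ refers to the variable $y_a$.
Let $z=(y_b)_{b\ne a}$, and consider the rings
\[
\cR=\bC[y_a^{\pm1}][[z]]\ \subset\ \cF=\bC(y_a)[[z]]\ \subset\
\cL=\bC((y_a))[[z]].
\]
In each of them $\fm$ denotes the ideal generated by $z$, and a bar denotes
reduction modulo $\fm$. An element is a unit if and only if its reduction
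is. For $b\ne a$ we have $Q\bk\in1+\fm$ and $v\bk\in\fm^k$. The solution is
finite at $a$ if and only if all its members lie in $\cR$.

\subsection{A divisibility criterion}

For $m\ge0$, set
\begin{equation}\label{eq:Z}
Z_m=y_a^m\prod_{b\ne a}\ \prod_{k\in\lambda_{ab}(m)}Q\bk
=y_a^m\prod_{b\ne a}\prod_{k\ge1}(1-v\bk)^{-\varphi_{ab}(m,k)}.
\end{equation}
If $\ep=1$, put $U_m=Q_m$. If $\ep=2$, define $U_m$ by $U_0=1$ and
$Q_m=U_mU_{m+1}$. In both cases put $U_{-1}=0$. Then $U_0=U_{\ep-1}=1$ and
$U_\ep=Q_1$, and the equations \eqref{eq:Q} at the node $a$ become
\begin{equation}\label{eq:U}
U_mU_{m+\ep-1}-U_{m-1}U_{m+\ep}=Z_m\qquad(m\ge0).
\end{equation}
By Proposition \ref{prop:one}, $\bar U_m=[m+1]/[2]$ if $\ep=2$ and $m$ is
odd, and $\bar U_m=[m+1]$ otherwise.

We shall also vary the initial value. For $X\in\cL$ with
$\bar X=\bar Q_1$, let $U_j(X)\in\cL$ be the solution of \eqref{eq:U} with
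the same $Z_m$ and with $U_\ep$ replaced by $X$. Its reduction is
$\bar U_j$, so it is a unit of $\cL$ for $j\ge0$.

For $m\ge\ep$ and $b\ne a$, define
\[
\Delta_b(m,k)=\varphi_{ab}(m+1,k)-\varphi_{ab}(m,k)
-\varphi_{ab}(m-\ep+1,k)+\varphi_{ab}(m-\ep,k).
\]
By \eqref{eq:Z},
\begin{equation}\label{eq:Theta}
\Theta_m:=\frac{Z_{m+1}Z_{m-\ep}}{Z_mZ_{m-\ep+1}}
=\prod_{b\ne a}\prod_{k\ge1}(1-v\bk)^{-\Delta_b(m,k)}.
\end{equation}

\begin{lem}\label{lem:div}
Let $S$ be $\cR$ or $\cR/\fm^L$, regarded as a subring of $\cL$ or
$\cL/\fm^L$. Suppose that all $Z_j$ are units of $S$, that $m\ge\ep$, and
that $U_j(X)\in S$ for $j\le m+\ep$. Then $U_{m+\ep+1}(X)\in S$ if and only
if $\Theta_m-1\in U_m(X)S$.
\end{lem}

\begin{proof}
We omit $X$. Modulo $U_mS$, the equations \eqref{eq:U} give
\[
Z_m\equiv-U_{m-1}U_{m+\ep},\qquad
Z_{m-\ep+1}\equiv-U_{m-\ep}U_{m+1},\qquad
Z_{m-\ep}\equiv U_{m-\ep}U_{m-1}.
\]
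Therefore
\[
Z_{m-\ep}(U_{m+1}U_{m+\ep}-Z_{m+1})\equiv Z_mZ_{m-\ep+1}(1-\Theta_m).
\]
The bracket on the left is $U_mU_{m+\ep+1}$.
\end{proof}

\begin{prop}\label{prop:nec}
If $Q$ is finite at $a$, then
\begin{equation}\label{eq:P}
\Delta_b(m,k)=0\qquad\text{for all }b\ne a,\ k\ge1,\ m\ge\mu_{ba}(k)+\ep.
\end{equation}
\end{prop}

\begin{proof}
The $Z_m$ are units of $\cR$. We first check that all $U_m$ lie in $\cR$.
This needs an argument only for $\ep=2$. Suppose that $m\ge1$ and
$U_j\in\cR$ for $j\le m+1$. Both $U_{m+2}U_{m+1}=Q_{m+1}$ and
$U_{m+2}U_{m-1}=Q_m-Z_m$ lie in $\cR$. Since $\bar U_{m+1}$ and
$\bar U_{m-1}$ are coprime, $U_{m+1}$ and $U_{m-1}$ generate the unit ideal
of $\cR$. Hence $U_{m+2}\in\cR$.

By Lemma \ref{lem:div}, $U_m$ divides $\Theta_m-1$ in $\cR$. We pass to the
subsystem on $\{a,b\}$. Suppose that \eqref{eq:P} fails for $(m,k)$. As
$\mu_{ba}$ is nondecreasing, we may assume that $k$ is the least index with
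$\Delta_b(m,k)\ne0$. By \eqref{eq:v} and \eqref{eq:Theta},
\[
\Theta_m-1=\Delta_b(m,k)\,y_b^k\prod_{j\in\lambda_{ba}(k)}\bar Q_j
+O(y_b^{k+1}).
\]
Thus $\bar U_m$ divides a product of polynomials $\bar Q_j$ with
$j\le m-\ep$. But $\bar U_m$ vanishes at a primitive $(m+1)$th root of
unity, and none of these $\bar Q_j$ does.
\end{proof}

\subsection{An asymptotic first integral}

In this subsection we assume \eqref{eq:P}. It says that
\begin{equation}\label{eq:tau}
\tau_{ab}(k):=\varphi_{ab}(m+\ep,k)-\varphi_{ab}(m,k)
\end{equation}
does not depend on $m\ge\mu_{ba}(k)$. Put $\tau_{ab}(0)=0$. The function
$\tau_{ab}$ is integer-valued and equals
$\ep\lim_{m\to\infty}\varphi_{ab}(m,\cdot)/m$. So it is concave,
nondecreasing and bounded. Hence
$\tau_{ab}(k)=\sum_jn_{bj}\min(j,k)$ for a finitely supported family of
integers $n_{bj}\ge0$. Set
\begin{equation}\label{eq:T}
T=\prod_{b\ne a}\prod_j(Q^{(b)}_j)^{n_{bj}}
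=\prod_{b\ne a}\prod_k(1-v\bk)^{-\tau_{ab}(k)},\qquad w=y_a^\ep T.
\end{equation}
Since $v\bk$ begins with $y_b^k$, we have $T=1$ if and only if all
$\tau_{ab}$ vanish. By \eqref{eq:Z}, $Z_{m+\ep}/Z_m$ tends to $w$ in the
$\fm$-adic topology. For $j\ge\ep-1$, set
\[
\Phi_j(X)=\frac{U_{j+\ep}(X)+wU_{j-\ep}(X)}{U_j(X)}.
\]

\begin{lem}\label{lem:Phi}
\begin{itemize}
\item[(i)] The $\fm$-adic limit $\Phi(X)=\lim_j\Phi_j(X)$ exists in $\cL$.
\item[(ii)] $\Phi(Q_1)=1+w$. In other words, with $\rho_j=Q_{j+1}/Q_j$,
\begin{equation}\label{eq:rho}
\rho_j+w/\rho_{j-\ep}\longrightarrow1+w\qquad\text{$\fm$-adically}.
\end{equation}
\item[(iii)] If $X'\equiv X$ modulo $\fm^L$, $L\ge1$, then
$\Phi(X')-\Phi(X)\equiv X'-X$ modulo $\fm^{L+1}$.
\end{itemize}
\end{lem}

\begin{proof}
Omitting $X$, we obtain from \eqref{eq:U} the identity
\begin{equation}\label{eq:cons}
Z_{m+\ep}-wZ_m=U_{m+\ep-1}U_{m+\ep}\,(\Phi_{m+\ep-1}-\Phi_{m+\ep})
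\qquad(m\ge0).
\end{equation}
This gives (i). Since $\rho_j=U_{j+\ep}/U_j$, the left side of
\eqref{eq:rho} is $\Phi_j(Q_1)$. It tends to $1+w$ coefficientwise in
$\bC[[y]]$, because $Q$ is canonical. Together with (i), this gives (ii).

The element $\Phi_j(X)$ is a rational function of $X$, $w$ and the $Z_m$
whose denominators are units. By Taylor's formula, (iii) follows once
$\partial\Phi_j/\partial X\equiv1$ modulo $\fm$. To check this we may put
$Z_m=y_a^m$ and $w=y_a^\ep$. Then \eqref{eq:cons} shows that
$\Phi_j(X)=\Phi_{\ep-1}(X)=X-(\ep-1)y_a$ identically in $X$.
\end{proof}

\subsection{A sufficient condition for finiteness}

\begin{prop}\label{prop:suf}
Suppose that $\lambda_{ba}(k)$ has a part $j$ with $m-\ep<j\le m$ whenever
$b\ne a$, $m\ge\ep$ and $\Delta_b(m,k)\ne0$. Then $Q$ is finite at $a$.
\end{prop}

\begin{proof}
The hypothesis implies \eqref{eq:P}, so Lemma \ref{lem:Phi} applies. We
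prove by induction on $L$ that all $U_m$, and all $Q\bk$ with $b\ne a$, lie
in $\cR$ modulo $\fm^L$. This is clear for $L=1$. Assume it for $L$. We
work modulo $\fm^{L+1}$ and put $S=\cR/\fm^{L+1}$.

Let $b\ne a$. By \eqref{eq:v}, $v\bk$ is the product of $y_b^k$, of
$\prod_{j\in\lambda_{ba}(k)}Q_j$, and of integer powers of series
$Q^{(c)}_j$ with $c\ne a$. Hence $v\bk\in S$. By \eqref{eq:can}, the
elements $Q\bk$, $Z_m$ and $w$ are units of $S$.

Choose $X\in\cR$ with $X\equiv Q_1$ modulo $\fm^L$. Then
$U_j(X)\equiv U_j$ modulo $\fm^L$. We claim that $U_j(X)\in S$ for all
$j$. For $j\le2\ep$ the recursion \eqref{eq:U} involves no division.
Suppose that $m\ge\ep$ and that the claim holds for $j\le m+\ep$. If
$\Delta_b(m,k)\ne0$, the hypothesis shows that the above product for $v\bk$
contains the factor $y_bU_m\equiv y_bU_m(X)$. Thus $v\bk\in U_m(X)S$. By
\eqref{eq:Theta}, $\Theta_m-1\in U_m(X)S$, and Lemma \ref{lem:div} proves
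the claim for $j=m+\ep+1$.

For large $j$, both $\Phi(X)U_j(X)$ and $\Phi(X)U_{j+1}(X)$ now lie in $S$.
By \eqref{eq:U}, the ideal generated by $U_j(X)$ and $U_{j+1}(X)$ contains
the unit $Z_{j+1}$. Hence $\Phi(X)\in S$. Lemma \ref{lem:Phi} gives
\[
Q_1\equiv X+1+w-\Phi(X)\in S.
\]
We may therefore take $X\equiv Q_1$ modulo $\fm^{L+1}$. The claim then says
that all $U_j$ lie in $S$.
\end{proof}

\subsection{A deformed reflection}

Suppose that $Q$ is finite at $a$. By Proposition \ref{prop:nec}, $T$ and
$w$ are defined. They are units of $\cR$. The substitution
\[
\sigma\colon y_b\longmapsto y_b\,w^{-g_{ba}}\qquad(b\in I)
\]
preserves $\fm$ and sends $y_a$ to $y_a^{-1}$ modulo $\fm$. So it defines
continuous endomorphisms of $\cR$ and $\cF$. If $T=1$, then $\sigma=s_a$.

\begin{prop}\label{prop:refl}
If $Q$ is finite at $a$, then $w^{k\delta_{ab}}\sigma(Q\bk)=Q\bk$ for all
$(b,k)\in H$. Moreover, $Q$ is invariant at $a$ if and only if $T=1$.
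\end{prop}

\begin{proof}
Put $\tQ\bk=w^{k\delta_{ab}}\sigma(Q\bk)$. We mark with a tilde the
quantities formed from $\tQ$. Since $\lambda_{ba}(k)$ has size
$(2\delta_{ab}-g_{ba})k$, the family $\tQ$ also solves \eqref{eq:Q}. By the
continuity of $\sigma$, it satisfies the first formula in \eqref{eq:can} at
every node $b\ne a$. The polynomial $\bar Q_m$ is palindromic of degree
$\ep m$, so $\tQ\equiv Q$ modulo $\fm$.

Suppose that $\tQ\equiv Q$ modulo $\fm^L$, and work modulo $\fm^{L+1}$. For
$b\ne a$, \eqref{eq:v} gives $\tilde v\bk\equiv v\bk$, and hence
$\tQ\bk\equiv Q\bk$. It follows that $\tilde Z_m\equiv Z_m$ and
$\sigma(T)\equiv T$, so that
$\sigma(w)=y_a^\ep w^{-2}\sigma(T)\equiv w^{-1}$. Apply $\sigma$ to
\eqref{eq:rho} and multiply by $w$. As $\sigma(\rho_j)=\tilde\rho_j/w$, we
obtain
\[
\tilde\rho_j+w/\tilde\rho_{j-\ep}\equiv w+1\qquad\text{for large }j.
\]
This means that $\Phi(\tQ_1)\equiv\Phi(Q_1)$. By Lemma \ref{lem:Phi}(iii),
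$\tQ_1\equiv Q_1$, and then $\tQ_m\equiv Q_m$ for all $m$ by \eqref{eq:U}.
By induction on $L$, $\tQ=Q$.

In particular, $T=1$ implies invariance at $a$. Conversely, assume
invariance at $a$. Then $s_a(T)=T$ and $s_a(\rho_j)=y_a^{-\ep}\rho_j$. Apply
$s_a$ to \eqref{eq:rho} and multiply by $y_a^\ep$. The left side is
unchanged, so $1+y_a^\ep T=y_a^\ep+T$. Hence $T=1$.
\end{proof}

\section{Invariant canonical solutions}\label{sec:inv}

\subsection{The classification}

Let $\theta(m)=1$ for odd $m$, and $\theta(m)=0$ for even $m$.

\begin{thm}\label{thm:inv}
The canonical solution of an admissible $Q$-system is invariant if and only
if the following conditions hold.
\begin{itemize}
\item[(a)] Every node satisfies \eqref{eq:diag}, and $g_{ab}=0$ implies
$g_{ba}=0$.
\item[(b)] There are positive rational numbers $t_a$ and partitions
$\pi_{ab}$ such that, for $a\ne b$, the number $\gamma_{ab}=p_{ab}t_a/t_b$
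is an integer and
\begin{equation}\label{eq:class}
-G'_{am,bk}=\min\Bigl(p_{ab}m,\
\gamma_{ab}k+\theta(m)\sum_{j\in\pi_{ab}}\min(j,k)\Bigr).
\end{equation}
\item[(c)] If $\pi_{ab}$ is nonempty, then $g_{aa}=1$, $g_{ab}\ne0$, the
reduced fraction $t_a/t_b$ has even numerator, and
$|\pi_{ab}|<\gcd(p_{ab},\gamma_{ab})$.
\end{itemize}
\end{thm}

If all $g_{aa}$ equal $2$, all $\pi_{ab}$ are empty, and we obtain
Theorem \ref{thm:KM}. Note that all data as in (a)--(c), with
$p_{ab}\geq 0$, do occur. Indeed, the right side of \eqref{eq:class} is
integer-valued and concave in $k$, so \eqref{eq:second} gives nonnegative
integer exponents. The condition \eqref{eq:KR} holds when $H$ is ordered by
the value of $m/t_a$, with ties broken arbitrarily.

\begin{exmp}
For an indecomposable generalized Cartan matrix of size two, the systems
with invariant canonical solution correspond to the positive divisors
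$\gamma_{12}$ of $A_{12}A_{21}$. So there is one for $A_2$, and there are
two each for $B_2$ and $G_2$. For $A_{12}=A_{21}=-2$ there are three. In the
one with $\gamma_{12}=1$, the products in \eqref{eq:Q} are $Q^{(2)}_{2m}$
for $a=1$, and
$(Q^{(1)}_{\lfloor m/2\rfloor}Q^{(1)}_{\lceil m/2\rceil})^2$ for $a=2$.
\end{exmp}

\subsection{Proof of the necessity}

Suppose that $Q$ is invariant. Then \eqref{eq:diag} holds at every node. By
Propositions \ref{prop:nec} and \ref{prop:refl}, for $a\ne b$,
\begin{equation}\label{eq:per}
\varphi_{ab}(m+\ep_a,k)=\varphi_{ab}(m,k)\qquad\text{for }m\ge\mu_{ba}(k).
\end{equation}
If $g_{ba}=0$, this applies to $m=0$ and gives $g_{ab}=0$. This proves (a).

Fix $a\ne b$ with $p=p_{ab}>0$ and $p'=p_{ba}>0$, and write
$\varphi=\varphi_{ab}$.

\smallskip\noindent
\emph{Step 1. Two regions.}
Define subsets of $(\bZ_{\ge1})^2$ by
\[
\cA=\{(m,k)\mid k\ge\mu_{ab}(m)\},\qquad
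\cB=\{(m,k)\mid m\ge\mu_{ba}(k)\}.
\]
By \eqref{eq:diag} and \eqref{eq:KR}, $(a,m')\prec(a,m)$ for $m'<m$. So, if
$(a,m)\prec(b,k)$, then $\varphi(m',k)=pm'$ for all $m'\le m$, that is,
$(m,k)\in\cA$. Likewise $(b,k)\prec(a,m)$ implies $(m,k)\in\cB$. Hence
$\cA$ and $\cB$ cover $(\bZ_{\ge1})^2$.

By \eqref{eq:per}, the function $k\mapsto\lim_i\varphi(m+i\ep_a,k)$ is well
defined and depends only on $m$ modulo $\ep_a$. It is integer-valued,
concave and nondecreasing, so its increments are eventually constant. We
write it as $\gamma_mk+\eta_m(k)$. Here $\gamma_m\ge0$ is an integer, and
$\eta_m$ is concave, nondecreasing, zero at $0$, and eventually equal to a
constant $\eta_m(\infty)$. Define $\gamma'_k$ and $\eta'_k$ by exchanging
$a$ and $b$. Then
\begin{alignat}{3}
\varphi(m,k)&=pm,&\qquad
\gamma'_km+\eta'_k(m)&\le p'k&\qquad&\text{on }\cA,\label{eq:onA}\\
\varphi(m,k)&=\gamma_mk+\eta_m(k),&
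\gamma_mk+\eta_m(k)&\le pm&&\text{on }\cB.\label{eq:onB}
\end{alignat}

\smallskip\noindent
\emph{Step 2. The boundaries of the regions.}
Let $l=l(m)$ be the largest part of $\lambda_{ab}(m)$. For fixed $k$,
$\varphi(m,k)$ is bounded in $m$, so $l(m)\to\infty$. The points $(m,k)$
with $k<l$ are outside $\cA$, and hence in $\cB$. For large $m$, concavity
gives
\[
\gamma_m(l-1)+\eta_m(\infty)<pm
\le2\varphi(m,l-1)-\varphi(m,l-2)=\gamma_ml+\eta_m(\infty).
\]
Thus $\gamma_m>0$ and $l(m)=\lceil(pm-\eta_m(\infty))/\gamma_m\rceil$.

Since $\varphi(m,l)=\varphi(m,l+1)$, the points $(m,l)$ and $(m,l+1)$ cannot
both lie in $\cB$. Therefore $l(m-1)\le\mu_{ab}(m)\le l(m)+1$. Letting
$m\to\infty$ in each residue class, we find that $\gamma_m=\gamma$ is
independent of $m$. Similarly $\gamma'_k=\gamma'$. For large $m$ and $k$ we
conclude that
\begin{equation}\label{eq:mu}
\frac{pm}{\gamma}-O(1)\le\mu_{ab}(m)\le
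\Bigl\lceil\frac{pm}{\gamma}\Bigr\rceil,\qquad
\frac{p'k}{\gamma'}-O(1)\le\mu_{ba}(k)\le
\Bigl\lceil\frac{p'k}{\gamma'}\Bigr\rceil.
\end{equation}

A point with $p'/\gamma'<m/k<\gamma/p$ would lie in neither region, by
\eqref{eq:onA} and \eqref{eq:onB}. A large multiple of a point with
$\gamma/p<m/k<p'/\gamma'$ would lie in neither region, by \eqref{eq:mu}.
Hence
\begin{equation}\label{eq:gg}
\gamma\gamma'=pp',\qquad
\cA\subset\{pm\le\gamma k\},\qquad \cB\subset\{pm\ge\gamma k\}.
\end{equation}
With \eqref{eq:onA} and \eqref{eq:onB}, this shows that
$\varphi(m,k)=\min(pm,\gamma k+\eta_m(k))$ for all $m,k\ge1$.

\smallskip\noindent
\emph{Step 3. The corrections $\eta_m$.}
Let $d=\gcd(p,\gamma)$. By \eqref{eq:mu} and \eqref{eq:gg}, the large points
of the line $pm=\gamma k$ lie in $\cB$. So \eqref{eq:onB} gives $\eta_m=0$
for all multiples $m$ of $\gamma/d$. Since $\eta_m$ depends only on $m$
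modulo $\ep_a$, it vanishes unless $\ep_a=2$, $\gamma/d$ is even, and $m$ is
odd.

In that case, choose a large point with $pm-\gamma k=d$. Then $m$ is odd.
By \eqref{eq:gg}, $\mu_{ab}(m)>k$. By \eqref{eq:mu} and $p\ge d$,
$\mu_{ab}(m-1)\le k$. Hence $l(m)>k$, so $\varphi(m,k)<pm$, and
$\eta_m(\infty)<d$. Being concave and nondecreasing, $\eta_m$ has the form
$\sum_{j\in\pi_{ab}}\min(j,\cdot)$ for a partition $\pi_{ab}$ of
$\eta_m(\infty)$.

\smallskip\noindent
\emph{Step 4. The numbers $t_a$.}
Write $\gamma_{ab}$ for the above $\gamma$, and put
$\kappa_{ab}=\gamma_{ab}/p_{ab}$. By \eqref{eq:gg},
$\kappa_{ba}=\kappa_{ab}^{-1}$. By \eqref{eq:gg} and Step 1,
$m<\kappa_{ab}k$ implies $(a,m)\prec(b,k)$. Suppose that the product of the
$\kappa_{a_ia_{i+1}}$ along a closed path $a_0,a_1,\dots,a_s=a_0$ exceeds
$1$. Then there are positive integers $m_i$ with $m_s=m_0$ and
$m_i<\kappa_{a_ia_{i+1}}m_{i+1}$. This gives a cycle in the order $\prec$,
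which is absurd. Considering also the reversed path, we see that every such
product is $1$. Hence $\kappa_{ab}=t_a/t_b$ for some positive rational
numbers $t_a$. The numerator of $t_a/t_b$ is $\gamma/d$, so (b) and (c) are
proved. \qed

\subsection{Proof of the sufficiency}

Assume (a)--(c), and fix $a$. We verify the hypothesis of
Proposition \ref{prop:suf}. Let $b\ne a$ with $g_{ab}\ne0$, let $k\ge1$, and
put $\xi=kt_a/t_b$.

For $m\le\xi$ we have $\varphi_{ab}(m,k)=p_{ab}m$. For $m\ge\xi$ the minimum
in \eqref{eq:class} is attained by the second entry. Indeed, if $m>\xi$,
then $p_{ab}m-\gamma_{ab}k\ge\gcd(p_{ab},\gamma_{ab})>|\pi_{ab}|$. If
$m=\xi$, then $m$ is even or $\pi_{ab}$ is empty. Thus $\varphi_{ab}(m,k)$
is linear in $m$ for $m\le\xi$, and has period $\ep_a$ for $m\ge\xi$.
Consequently, $\Delta_b(m,k)\ne0$ implies $m-\ep_a<\xi<m+1$. There is then
an integer $j$ with $m-\ep_a<j\le m$ and $|j-\xi|<1$.

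It suffices to show that every positive integer $j$ with $|j-\xi|<1$ is a
part of $\lambda_{ba}(k)$. Put $\psi(j)=\varphi_{ba}(k,j)$, and note that
$p_{ba}k=\gamma_{ba}\xi$. By the preceding paragraph with $a$ and $b$
exchanged, $\psi(j)=p_{ba}k$ for $j\ge\xi$. For $j<\xi$, $\psi(j)$ is given
by the second entry of the minimum and is less than $p_{ba}k$. So
$\lceil\xi\rceil$ is the largest part. If $1\le j<\xi<j+1$, then
\[
\psi(j+1)-\psi(j)\le\gamma_{ba}(\xi-j)<\gamma_{ba}\le\psi(j)-\psi(j-1),
\]
and $j$ is a part by \eqref{eq:second}.

Hence $Q$ is finite at $a$. The periodicity shows that all $\tau_{ab}$
vanish, so $Q$ is invariant at $a$ by Proposition \ref{prop:refl}. This
completes the proof of Theorem \ref{thm:inv}. \qed

\section{Polynomial canonical solutions}\label{sec:poly}

\subsection{Polynomiality implies invariance}

\begin{prop}\label{prop:T}
If $g$ is irreducible and all $Q\am$ are polynomials, then $Q$ is invariant.
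\end{prop}

\begin{proof}
Fix $a$. The solution is finite at $a$, and $T$ in \eqref{eq:T} is a
polynomial. By Proposition \ref{prop:refl}, we have to show that $T=1$.

For a new variable $t$, write $y\cdot t=(y_bt^{-g_{ba}})_{b\in I}$.
Proposition \ref{prop:refl} gives the identity of rational functions
$T(y\cdot w(y))=T(y)$. Replace $y$ by $y\cdot t$, and regard
$f(t)=T(y\cdot t)$ as a Laurent polynomial over the field $\bC(y)$. Since
$w(y\cdot t)=y_a^{\ep_a}t^{-2}f(t)$, we obtain
\[
f(h(t))=f(t),\qquad h(t)=y_a^{\ep_a}f(t)/t.
\]
The coefficient of $t^0$ in $f$ is nonzero, because $T$ has constant term
$1$. So $h$ has a pole at $0$. Suppose that $f$ is not constant. Comparing
the degrees of the rational maps, we get $\deg h=1$. Then
$h=c/t+c'$, so $f$ is a polynomial of degree one, and $f\circ h=f$ forces
$h(t)=t$. This is a contradiction. Hence $f$ is constant.

Suppose that $T\ne1$, and let $Q^{(b)}_j$, $b\ne a$, be one of its factors
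in \eqref{eq:T}. Then $Q^{(b)}_j(y\cdot t)$ is a unit of
$\bC(y)[t^{\pm1}]$ with a nonzero coefficient of $t^0$. So it does not
depend on $t$. Choose distinct nodes $b=b_0,b_1,\dots,b_s=a$ with
$g_{b_ib_{i+1}}<0$. Modulo the squares of all the variables, \eqref{eq:can}
becomes
\[
Q^{(c)}_j\equiv1+v^{(c)}_1,\qquad
v^{(c)}_1\equiv y_c\prod_{c'\ne c}(1+v^{(c')}_1)^{\varphi_{cc'}(1,1)}.
\]
The exponents are nonnegative, and positive when $g_{cc'}<0$. Therefore the
monomial $y_{b_0}\cdots y_{b_{s-1}}$ has a positive coefficient in
$Q^{(b)}_j$. Its degree in $t$ is $-\sum_{i<s}g_{b_ia}>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

(i)$\Rightarrow$(iii). By Proposition \ref{prop:T}, $Q$ is invariant. So the
system is as in Theorem \ref{thm:inv}, and \eqref{eq:A} is an
indecomposable generalized Cartan matrix. The finite sum
$\prod_ae^{\Lambda_a}Q^{(a)}_1$ is $W$-invariant and contains
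$e^{\Lambda_1+\dots+\Lambda_n}$, whose stabilizer is trivial. Hence $W$ is
finite and $A$ is of finite type \cite[Propositions 3.12, 4.9]{Kac}.

Suppose that all $\ep_a$ equal $1$. Then $g$ is the transpose of $A$, and
\eqref{eq:std} holds. On each edge of the Dynkin diagram the positive
integers $\gamma_{ab}$ and $\gamma_{ba}$ have product $A_{ab}A_{ba}$. On a
simple edge this forces $t_a=t_b$. There is at most one multiple edge, and
there the product is $2$ or $3$. This leaves two possibilities,
$t_a/t_b=d_b/d_a$ and $t_a/t_b=1$. They give the untwisted and the twisted
system, respectively.

Suppose that $\ep_a=2$ for some $a$. Then $A_{ba}$ is even for all $b$. In
finite type this happens only if $A$ is of type $C_n$, where $C_1=A_1$, and
$\alpha_a$ is the long simple root. So $g$ is the matrix for
$A_{2n}^{(2)}$. All its nonzero off-diagonal entries are $-1$. Hence all
$t_b$ are equal and all the partitions in Theorem \ref{thm:inv} are empty.
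We obtain the system of $A_{2n}^{(2)}$.

(iii)$\Rightarrow$(i). By Theorem \ref{thm:inv}, $e^{m\Lambda_a}Q\am$ is
invariant under a finite Weyl group. Let $w_0$ be the longest element, and
let $\Gamma$ be the real cone spanned by the simple roots. The exponents of
this series lie in a lattice and in the bounded set
$(m\Lambda_a-\Gamma)\cap(w_0(m\Lambda_a)+\Gamma)$. So there are finitely many
of them.

(iii)$\Rightarrow$(ii). Here $\det g\ne0$. The denominator formula
\cite[Proposition 4.9]{KNT} states that
$\cK^0=\det\bigl(\partial(x_aQ^{(a)}_1)/\partial x_b\bigr)$, where
$y_a=\prod_bx_b^{-g_{ab}}$. By (i), $\cK^0$ has finitely many terms, and so
does $\cK^\nu=\cK^0\prod(Q\am)^{\nu\am}$.

(ii)$\Rightarrow$(i). The series $\cK^0(Q\am)^i$ is a polynomial for every
$i\ge0$. So $Q\am$ is a rational function, and every power of its reduced
denominator divides $\cK^0\neq0$. The denominator is therefore
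constant. \qed

\subsection{Reducible systems}

For arbitrary $g$, we call the strongly connected components of its directed
graph the \emph{blocks}.

\begin{thm}\label{thm:red}
The canonical solution of an admissible $Q$-system consists of polynomials
if and only if the subsystem on every block is of affine type and
\begin{equation}\label{eq:red}
\lambda_{ab}(m+\ep_a)=\lambda_{ab}(m)\cup\lambda_{ab}(\ep_a)\qquad(m\ge0)
\end{equation}
whenever $a$ and $b$ lie in different blocks. Here $\cup$ denotes the union
of the parts, with multiplicity.
\end{thm}

\begin{proof}
Suppose that $Q$ consists of polynomials. Theorem \ref{thm:poly} applies to
each block. If $a$ and $b$ lie in different blocks and $g_{ab}\ne0$, then
$g_{ba}=0$, so $\mu_{ba}=0$. By Proposition \ref{prop:nec}, \eqref{eq:tau}
is independent of $m\ge0$. This is \eqref{eq:red}.

For the converse we use induction on the number of blocks. Choose a block
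$J$ such that $g_{ba}=0$ for all $a\in J$ and $b\notin J$. The equations at
the nodes $b\notin J$ form a closed system. By induction, these $Q\bk$ are
polynomials in $y'=(y_b)_{b\notin J}$.

Let $a\in J$. The hypothesis of Proposition \ref{prop:suf} holds for
$b\in J$ by the proof of Theorem \ref{thm:inv}. It holds for $b\notin J$
because $\Delta_b=0$ by \eqref{eq:red}. So $Q$ is finite at $a$. We have
$\tau_{ab}=0$ for $b\in J\setminus\{a\}$, so the series $T=T_a$ of
\eqref{eq:T} depends only on $y'$. Put $u_a=y_aT_a^{1/\ep_a}$ for $a\in J$.
The substitution $\sigma$ at $a$ fixes $y'$ and acts on $(u_b)_{b\in J}$ as
$s_a$. By Proposition \ref{prop:refl}, the $Q\am$ with $a\in J$, viewed as
series in the $u_b$ over $\bC[[y']]$, form an invariant family for the
finite Weyl group of $J$. As in the proof of (iii)$\Rightarrow$(i), each of
them involves only finitely many monomials in $(y_b)_{b\in J}$.

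Finally, $v\am$ is the product of
$y_a^m\prod_{b\in J}\prod_k(1-v\bk)^{G'_{am,bk}}$ and a polynomial in $y'$.
By induction on the degree, the coefficient of each monomial in
$(y_b)_{b\in J}$ in $v\am$, and hence in $Q\am$, is a polynomial in $y'$.
\end{proof}

\subsection{Negative exponents}

The following example shows that admissibility cannot be omitted from
Theorem \ref{thm:poly}. We do not know whether it can be omitted from
Theorem \ref{thm:KM}.

\begin{exmp}\label{ex:neg}
Let $n=1$, let $C$ be a large integer, and put $f=1+y+3y^2-Cy^3$ and $u=yf$.
As a series in $u$, $f=1+u+2u^2-(C+7)u^3+\cdots$ has integer coefficients.
There are unique integers $c_1=0,c_2,c_3,\dots$ such that
\begin{equation}\label{eq:ex}
\prod_{m\ge1}(1-v_m)^{-1}=f,\qquad v_m=u^m(1-u)^{c_m}.
\end{equation}
Indeed, the coefficient of $u^{m+1}$ determines $c_m$. In particular
$c_2=C+10$.

We claim that $c_m\ge c_{m-1}^{7/4}$ for $m\ge3$. Assume this for the
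smaller indices. Rescaling $y$ and $u$ by $C^{1/3}$ and using Cauchy's
estimate, we see that the coefficient of $u^{m+1}$ in $\log f$ is at most
$B_0^mC^{(m+1)/3}$ in absolute value, where $B_0$ is an absolute constant.
For $2\le i<m$ and $ij\le m+1$, the coefficient of $u^{m+1}$ in $v_i^j$ is
at most $e^jc_i^{m+1-ij}$ in absolute value. Taking the logarithm of
\eqref{eq:ex}, we obtain an absolute constant $B$ such that
\[
\Bigl|c_m-\binom{c_{m-1}}{2}\Bigr|
\le B^m\max\Bigl(C^{(m+1)/3},\ \max_{2\le i\le m-2}c_i^{m+1-i}\Bigr)
\le B^mc_{m-1}^{12/7}.
\]
Since $c_{m-1}\ge C^{(7/4)^{m-3}}$ and $C$ is large, the claim follows.

The system with $G'_{mk}=-m+c_m\delta_{k1}$ is of KR type with $g=-1$, and
its exponents are integers. By \eqref{eq:ex}, the $v_m$ solve
\eqref{eq:can}. So the canonical solution is
$Q_m=f^m\prod_{k<m}(1-v_k)^{m-k}$. It consists of polynomials, although the
system is not of affine type.
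\end{exmp}

\subsection{Related works}\label{subsec:rel}

1 \cite{Kl,HKOTY,HKOTT,KNT}. These works characterize the distinguished
solution of a given system. Kleber did so by positivity for the classical
types. Hatayama et al.\ used the Weyl group symmetry together with an
asymptotic condition, and \cite{KNT} uses the convergence alone. In the
present paper the system itself is the unknown.

2 \cite{N,H1,H2,DK1,L}. Nakajima proved the Kirillov--Reshetikhin conjecture
for the simply-laced types, and Hernandez for the remaining untwisted and
twisted types. For the version of the formula in which only the terms with
$P\am\ge0$ are kept, see \cite{DK1,L}. All these results concern the systems
of affine type.

3 \cite{H3,M}. Hernandez established $T$-systems for a large class of
quantum affinizations of Kac--Moody algebras. Mozgovoy related the
$q$-analogue of \eqref{eq:K} to quiver varieties, for symmetric $A$ and for
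$\nu$ supported at $m=1$. These works account for the ``if'' part of
Theorem \ref{thm:KM} in special cases.

4 \cite{GRP,FZ,DK2,DK3}. Constraining the coefficients of a recursion by the
absence of poles is the idea of singularity confinement \cite{GRP}. The
congruence in Lemma \ref{lem:div} is of the kind used for the Laurent
phenomenon \cite{FZ}. Di Francesco and Kedem used cluster algebras to show
that, in the untwisted types, the $Q\am$ are polynomials in the initial
values \cite{DK2}. For the $A_1$ system, the quantity $\Phi_j$ is the
familiar conserved quantity; see, e.g., \cite{DK3}.

5 \cite{GP}. Galashin and Pylyavskyy obtained a classification in terms of
Dynkin diagrams from an integrability property of the $T$-systems of finite
quivers. It is similar in spirit to Theorem \ref{thm:poly}, but it concerns
a different class of systems and a different property.

\begin{thebibliography}{HKOTY}

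\bibitem[DK1]{DK1} P. Di Francesco and R. Kedem,
\emph{Proof of the combinatorial Kirillov--Reshetikhin conjecture},
Int. Math. Res. Not. (2008); arXiv:0710.4415.

\bibitem[DK2]{DK2} P. Di Francesco and R. Kedem,
\emph{$Q$-systems as cluster algebras II: Cartan matrix of finite type and
the polynomial property}, Lett. Math. Phys. \textbf{89} (2009), 183--216.

\bibitem[DK3]{DK3} P. Di Francesco and R. Kedem,
\emph{$Q$-systems, heaps, paths and cluster positivity},
Comm. Math. Phys. \textbf{293} (2010), 727--802.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky,
\emph{The Laurent phenomenon},
Adv. in Appl. Math. \textbf{28} (2002), 119--144.

\bibitem[GP]{GP} P. Galashin and P. Pylyavskyy,
\emph{Quivers with subadditive labelings: classification and integrability},
arXiv:1606.04878.

\bibitem[GRP]{GRP} B. Grammaticos, A. Ramani and V. Papageorgiou,
\emph{Do integrable mappings have the Painlev\'e property?},
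Phys. Rev. Lett. \textbf{67} (1991), 1825--1828.

\bibitem[HKOTT]{HKOTT} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and
Z. Tsuboi, \emph{Paths, crystals and fermionic formulae},
Prog. Math. Phys. \textbf{23} (2002), 205--272.

\bibitem[HKOTY]{HKOTY} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and
Y. Yamada, \emph{Remarks on fermionic formula},
Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem[H1]{H1} D. Hernandez,
\emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems},
J. Reine Angew. Math. \textbf{596} (2006), 63--87.

\bibitem[H2]{H2} D. Hernandez,
\emph{Kirillov--Reshetikhin conjecture: the general case},
Int. Math. Res. Not. (2010), 149--193.

\bibitem[H3]{H3} D. Hernandez,
\emph{Drinfeld coproduct, quantum fusion tensor category and applications},
Proc. Lond. Math. Soc. \textbf{95} (2007), 567--608.

\bibitem[Kac]{Kac} V. G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
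Cambridge Univ. Press, 1990.

\bibitem[KR]{KR} A. N. Kirillov and N. Yu. Reshetikhin,
\emph{Representations of Yangians and multiplicities of occurrence of the
irreducible components of the tensor product of representations of simple
Lie algebras}, J. Soviet Math. \textbf{52} (1990), 3156--3164.

\bibitem[Kl]{Kl} M. Kleber,
\emph{Polynomial relations among characters coming from quantum affine
algebras}, Math. Res. Lett. \textbf{5} (1998), 731--742.

\bibitem[KNT]{KNT} A. Kuniba, T. Nakanishi and Z. Tsuboi,
\emph{The canonical solutions of the $Q$-systems and the
Kirillov--Reshetikhin conjecture},
Comm. Math. Phys. \textbf{227} (2002), 155--190; arXiv:math/0105145.

\bibitem[L]{L} M. S. Lin,
\emph{Twisted fusion products and quantum twisted $Q$-systems},
SIGMA \textbf{21} (2025), 041.

\bibitem[M]{M} S. Mozgovoy,
\emph{Fermionic forms and quiver varieties}, arXiv:math/0610084.

\bibitem[N]{N} H. Nakajima,
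\emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of
quantum affine algebras}, Represent. Theory \textbf{7} (2003), 259--274.

\end{thebibliography}

\end{document}
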